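# Bulk viscosity of a pure glue theory from gluon number relaxation in an effective matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a matrix model of deconfinement the Polyakov loops change as the plasma expands, and so does the number of gluons per unit entropy. We compute the resulting bulk viscosity for a large number of colors. Debnath et al. obtained $\zeta\propto(1/3-v_s^2)^2/(\lambda^2L)$ from elastic scattering, where $\lambda=g^2N_c$ and $L$ is the Coulomb logarithm. We show that their equation has no solution. Its source omits the temperature dependence of the holonomy, and nontrivial holonomy removes the Bose enhancement that lets soft gluons absorb an excess of gluon number. We restore the missing term, compute the color sums for soft gluon emission, and prove two-sided bounds on $\zeta$. The bounds need a positivity condition on the elastic kernel, which we prove in an interval above the transition temperature $T_d$. With a common screening mass for all colors they give $\zeta\simeq T(n_g-s\,dn_g/ds)^2/(\Gamma\ln L)$, where $n_g$ is the gluon density, $s$ the entropy density, and $\Gamma\propto\lambda^2$ an explicit rate. Thus $\zeta/\eta$ grows as $L/\ln L$ at weak coupling. With the model's own equation of state, this leading term vanishes as $(T-T_d)^{6/5}$ at the transition.

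## I. Introduction

Transport coefficients control how a hot gauge theory returns to equilibrium, and they are among the hardest quantities to extract from the lattice. Just above the deconfinement temperature $T_d$, the Polyakov loop is well below one. This region, the semi-quark gluon plasma, can be described by matrix models for the holonomy, that is, for the eigenvalues of the thermal Wilson line [2,3].

Hidaka and Pisarski set up kinetic theory in such a background and computed the shear viscosity $\eta$ [4]. Debnath, Ghosh, Haque, Hidaka and Pisarski [1] added the two-dimensional ghosts of Ref. [5], called teens, and computed both viscosities from $2\leftrightarrow2$ scattering. With $\lambda=g^2N_c$, $L=\ln(\kappa/\lambda)$ for a constant $\kappa$, and $v_s$ the speed of sound, they found

$$
\eta\propto\frac{N_c^2T^3}{\lambda^2L},\qquad 
\zeta\propto\Big(\frac13-v_s^2\Big)^2\frac{N_c^2T^3}{\lambda^2L},
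\tag{1}
$$

with $\zeta/s$ largest at $T_d$. To our knowledge this is the only calculation of $\zeta$ from a gauge theory collision integral at nonzero holonomy.

Elastic scattering conserves the number of gluons. At zero holonomy this does no harm, as Arnold, Doğan and Moore showed [6]. Bose enhancement makes soft gluons an efficient sink, and number changing processes enter only as a boundary condition at zero momentum. Reference [1] uses the same boundary condition. At nontrivial holonomy, however, the color averaged occupation number has no pole at zero momentum, and the argument fails.

In this paper we obtain three results.

1. The source in the bulk channel contains a term from the temperature dependence of the Polyakov loops. With or without this term, the elastic equation has no solution when the expansion changes the number of gluons.
2. Once soft gluon emission is included, $\zeta$ is finite and obeys the bounds of Eq. (26). At weak coupling they give Eq. (29), which is parametrically larger than Eq. (1).
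3. With the equation of state of the matrix model, the new term cancels the source of gluon number at $T_d$.

We keep the assumptions of Ref. [1]: large $N_c$, weak coupling, a color independent departure from equilibrium, and its treatment of teen scattering. The first result needs nothing else. The bounds also need the positivity condition (22), and they keep only the soft part of the inelastic collision term. For the explicit emission rate we take a common screening mass for all colors. The weak coupling limit is taken at fixed $T>T_d$.

The paper is organized as follows. Section II recalls the solution of the matrix model, and Sec. III performs the color sums for elastic scattering. Section IV treats the source and the zero modes. Section V computes soft emission, Sec. VI the bulk viscosity, and Sec. VII summarizes. Three appendices contain technical steps.

## II. Matrix solution at large $N_c$

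Let the eigenvalues of the Wilson line be $e^{i\theta_a}$, with $\theta=2\pi q$ and an even density $\rho(q)$ on $|q|<1/2$. Brackets $\langle\cdots\rangle$ average each free color index with $\rho$, and $\theta_{ab}=\theta_a-\theta_b$. We define

$$
\ell_n=\langle e^{in\theta}\rangle,\qquad \Sigma_k=\sum_{n\ge1}\frac{\ell_n^2}{n^k}.
$$

The potential of Refs. [1,3] is a sum of Bernoulli polynomials. Its Fourier expansion gives the pressure

$$
P=\frac{2N_c^2T^4}{\pi^2}\,(\Sigma_4-\delta\,\Sigma_2),\qquad \delta=\Big(\frac{2\pi}{d(T)}\Big)^2 .
\tag{2}
$$

We allow $d=2\pi T/T_d$ or either of the fits $d_A,d_B$ of Ref. [1]. All three have $d(T_d)=2\pi$ and $\delta\ge T_d^2/T^2$. The equilibrium density maximizes Eq. (2). Since $\rho=1$ gives $P=0$, we have $\Sigma_4\ge\delta\Sigma_2$.

For $T\ge T_d$ the solution is [3]

$$
\rho(q)=1+B\cos(dq),\qquad |q|<q_0,
\tag{3}
$$

and $\rho=0$ otherwise. With $w=d\,(1/2-q_0)$,

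$$
\cot(dq_0)=\frac w3-\frac1w,\qquad B^2=1+\frac{w^2}3+\frac{w^4}9 .
\tag{4}
$$

At $T_d$, $\rho=1+\cos\theta$, so $\ell_1=1/2$ and all higher loops vanish. For $T>T_d$, $\ell_n=O(1/n)$.

On the support of $\rho$,

$$
\sum_{n\ge1}\frac{\ell_n}{n^3}\sin n\theta=\delta\,J(\theta),\qquad
J(\theta)\equiv\sum_{n\ge1}\frac{\ell_n}{n}\sin n\theta=\frac{\pi B}{d}\sin(dq).
\tag{5}
$$

The first relation is the equation of motion of Eq. (2). The second follows from $J'(\theta)=(\rho-1)/2$.

The gluon distribution is $f_{ab}(p)=1/(e^{p/T-i\theta_{ab}}-1)$, and its color average is $\sum_n\ell_n^2e^{-np/T}$. The gluon and entropy densities are

$$
n_g=\frac{2N_c^2T^3}{\pi^2}\Sigma_3,\qquad
s=\frac{2N_c^2T^3}{\pi^2}\big[4(\Sigma_4-\delta\Sigma_2)+2\alpha\delta\Sigma_2\big],
\tag{6}
$$

where $\alpha=\partial\ln d/\partial\ln T$. In computing $s=dP/dT$ we used that $P$ is stationary in $\rho$.

## III. Collision integrals

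We use units with $T=1$, after taking derivatives with respect to $T$. For an expansion rate $X=\nabla\cdot\mathbf u$, we write

$$
\delta f^{\,i}_{ab}=-X f_{ab}(1+f_{ab})\,\chi_i(p),
$$

where $i=g,t$ labels gluons and teens. The linearized Boltzmann equation is the condition that $2S[\chi]-Q[\chi]$ be stationary, and the stationary value is $\zeta$ [6]. Here $Q$ is the collision form, and

$$
S[\chi]=\frac{N_c^2}{\pi^2}\sum_i\int_0^\infty dp\,\nu_i(p)\,S_i(p)\chi_i(p),\qquad
\nu_g=p^2,\quad \nu_t=-M^2 .
\tag{7}
$$

The phase space and spin of the teens in Ref. [1] correspond to $M^2=T_d^2/4$. As in that work, we impose $\chi_t(0)=0$.

To leading logarithmic order, the elastic form in Sec. VI of Ref. [1] is

$$
Q_{\rm el}=\frac C2\sum_{i,i'}\int dp\,dp'\,\nu_i(p)\nu_{i'}(p')K(p,p')\big[\chi_i'(p)-\chi_{i'}'(p')\big]^2,
\qquad C=\frac{N_c^2\lambda^2L}{16\pi^5},
\tag{8}
$$

with

$$
K=\frac12\sum_{\substack{n_1,n_2\ge1\\ n_3,n_4\ge0}}
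e^{-(n_1+n_3)p-(n_2+n_4)p'}\,\ell_{n_1+n_3}\ell_{n_2+n_4}
\big(\ell_{n_2-n_1}\ell_{n_4-n_3}+\ell_{n_1+n_4}\ell_{n_2+n_3}\big).
$$

This sum factorizes. A hard particle that emits a soft virtual gluon of color $cb$ carries the statistical weight

$$
W_{bc}(p)=\tfrac12\big\langle f_{ab}(1+f_{ac})+f_{ca}(1+f_{ba})\big\rangle_a .
$$

Expanding the distributions in exponentials shows that $K(p,p')=\langle W_{bc}(p)W_{cb}(p')\rangle$.

For Bose functions $f(x)=1/(e^x-1)$, one has $f(x)[1+f(y)]=[f(x)-f(y)]/(1-e^{x-y})$. In both terms of $W_{bc}$, $x-y=i\theta_{bc}$. Therefore

$$
W_{bc}=e^{-i\theta_{bc}/2}h_{bc},\qquad
h_{bc}(p)=\frac{j(\theta_b,p)-j(\theta_c,p)}{2\sin(\theta_{bc}/2)},\qquad
j(\theta,p)=\sum_{n\ge1}\ell_ne^{-np}\sin n\theta .
\tag{9}
$$

The function $h_{bc}$ is real and symmetric, and $K=\langle h_{bc}(p)h_{bc}(p')\rangle$.

By Eq. (5), its integral over all scatterers is elementary:

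$$
\int_0^\infty dp\,(p^2-M^2)\,h_{bc}(p)=\sigma\,U(q_b,q_c),
$$

$$
\sigma=2\delta-\frac{M^2}{T^2},\qquad
U(q,q')=\frac{\pi B}{2d}\,\frac{\sin(dq)-\sin(dq')}{\sin\pi(q-q')}.
\tag{10}
$$

Since $M^2/T^2\le\delta/4$, we have $\sigma\ge7\delta/4>0$. Expanding the square in Eq. (8) now gives

$$
Q_{\rm el}=\int dp\,D(p)\big(p^2\chi_g'^2-M^2\chi_t'^2\big)-C\langle Z_{bc}^2\rangle,
\tag{11}
$$

where

$$
D(p)=C\sigma\langle h_{bc}(p)\,U_{bc}\rangle,\qquad
Z_{bc}=\int dp\,h_{bc}(p)\big(p^2\chi_g'-M^2\chi_t'\big).
$$

The behavior at small $p$ is what matters below. We bound $\rho$ by its maximum and use the mean value $n$ of $\sin^2(n\theta/2)/\sin^2(\theta/2)$. This gives

$$
\langle h_{bc}(p)^2\rangle\le\frac{\rho_{\max}^2}{2}\sum_{n\ge1} n\,\ell_n^2e^{-2np}=O\big(\ln(1/p)\big).
\tag{12}
$$

By the Schwarz inequality, $D(p)$ is at most logarithmically singular. Appendix A shows that it is in fact bounded. At zero holonomy, in contrast, $D(p)\propto1/p^2$.

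## IV. The source and the zero modes

### A. The source

In an expanding fluid $\dot T=-v_s^2TX$, and gluon momenta redshift as $\dot p=-pX/3$. The holonomy follows the local temperature. The left-hand side of the Boltzmann equation is therefore

$$
X f_{ab}(1+f_{ab})\Big[\Big(\frac13-v_s^2\Big)\frac pT-i\,v_s^2\,T\frac{d\theta_{ab}}{dT}\Big].
\tag{13}
$$

Reference [1] drops the second term, on the ground that $f_{ab}(1+f_{ab})$ is even under $a\leftrightarrow b$. This exchange is complex conjugation, however, and the imaginary part is odd.

We use $f(1+f)=\sum_n n\,e^{-np+in\theta_{ab}}$ and $\langle in\,\theta_{ab}'e^{in\theta_{ab}}\rangle=d\ell_n^2/dT$. The color average of Eq. (13) is then $XS_g$, with

$$
S_g(p)=\sum_{n\ge1}e^{-np}\Big[\Big(\frac13-v_s^2\Big)np\,\ell_n^2-v_s^2\,T\frac{d\ell_n^2}{dT}\Big].
\tag{14}
$$

The moment of Eq. (14) that counts gluons is

$$
R\equiv\frac{N_c^2}{\pi^2}\int dp\,p^2S_g=n_g-s\frac{dn_g}{ds}=\xi\,n_g,\qquad
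\xi=1-3v_s^2-v_s^2\,\frac{d\ln\Sigma_3}{d\ln T}.
\tag{15}
$$

Thus $XR$ is the rate per volume at which gluons must be created for the fluid to stay in equilibrium.

The teens represent the rest of the pressure, so they must take up the energy that the gluons give off. We assume only that $S_t$ is independent of $\lambda$, is integrable at $p=0$, falls as a power times $e^{-p}$, and conserves the total energy:

$$
S[\chi_g=\chi_t=p]=0 .
\tag{16}
$$

Our leading result does not depend on $S_t$.

### B. Zero modes

There are two obstructions to solving the elastic equation.

*Energy.* The function $\chi_g=\chi_t=p$ is a zero mode of Eq. (8), so Eq. (16) is necessary for a solution. Reference [1] uses the first term of Eq. (14) for both species. For that source,

$$
S[p]=\frac{N_c^2}{\pi^2}\Big(\frac13-v_s^2\Big)\big(24\Sigma_4-2M^2\Sigma_2\big).
$$

The last factor is positive, because $\Sigma_4\ge\delta\Sigma_2$ and $M^2\le\delta/4$. The equation of Ref. [1] therefore has no solution when $v_s^2\ne1/3$. Adding a term that lifts the zero mode, as is done there, can give a finite number, but only by changing the equation.

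*Gluon number.* Suppose now that Eq. (16) holds and that $R\ne0$. Then there is still no solution for which the terms in Eq. (11) converge absolutely, even if one imposes $\chi_g(0)=0$.

To prove this, take the variation $\phi_g=\min(p/\epsilon,1)$, $\phi_t=0$, which respects the boundary conditions. Stationarity requires

$$
S[\phi]=\frac1\epsilon\int_0^\epsilon dp\,p^2\Big[D(p)\chi_g'(p)-C\langle h_{bc}(p)Z_{bc}\rangle\Big].
\tag{17}
$$

As $\epsilon\to0$, the left side tends to $R$. The first term on the right is bounded by

$$
\Big(\epsilon^{-2}\int_0^\epsilon p^2|D|\,dp\Big)^{1/2}\Big(\int_0^\infty p^2|D|\,\chi_g'^2\,dp\Big)^{1/2},
$$

which tends to zero by Eq. (12). The second term also tends to zero by Eq. (12). Hence $R=0$, a contradiction.

The flux of gluons toward $p=0$ is $p^2D\chi_g'$. With $D$ bounded, a nonzero flux needs $\chi_g\sim1/p$, and so an infinite production of entropy. At zero holonomy $p^2D$ tends to a constant, and the boundary condition of Ref. [6] works.

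## V. Emission of soft gluons

The number of gluons changes through nearly collinear splitting and joining [6,7]. For $m_D\ll k\ll T$, where $m_D$ is the Debye mass, a gluon of energy $k$ is emitted in a single scattering. Corrections from multiple scattering are of relative order $k/T$.

At zero holonomy, the rate for a hard gluon to receive a transverse kick $\boldsymbol\Delta$ is [7,8]

$$
\frac{\lambda\,\mu}{\Delta^2(\Delta^2+m_D^2)}\frac{d^2\Delta}{(2\pi)^2},\qquad
\mu=\frac{\lambda}{\pi^2}\int dp\,p^2f(1+f).
$$

Each kick radiates with the screened Gunion–Bertsch spectrum [7,9],

$$
\frac{\lambda}{4\pi^3}\frac{dk}{k}\,d^2k_\perp\,\big|\boldsymbol\psi(\mathbf k_\perp)-\boldsymbol\psi(\mathbf k_\perp-\boldsymbol\Delta)\big|^2,\qquad
\boldsymbol\psi(\mathbf k)=\frac{\mathbf k}{\mathbf k^2+m_D^2/2}.
$$

The density of emitters, including their final state factor, is $N_c^2\mu/\lambda$. The transverse integrals are done in Appendix B. The equilibrium emission rate per volume is then $A(k)\,dk/k$, with

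$$
A(k)=\frac{(2-\ln2)N_c^2\lambda}{8\pi^3m_D^2}\;\mu^2\,[1+f(k)].
\tag{18}
$$

At nonzero holonomy we keep these amplitudes, with one value $m_D^2=\hat m^2\lambda T^2$ for all colors, and resolve the statistical factors in color.

The soft amplitude has the color structure $f^{ABC}T^A_1T^B_2$, where $T_1$ acts on the emitter and $T_2$ on the scatterer. At large $N_c$ its planar orderings do not interfere. In one ordering, the two hard particles supply virtual gluons $cb$ and $ec$, which fuse into the emitted gluon $eb$. The weight is $W_{bc}(p)W_{ce}(p')[1+f_{eb}(k)]$. The other ordering gives the same result after integrating over $p$ and $p'$. The soft factor is independent of spin, so teens enter only through $\nu_t$.

By Eqs. (9) and (10), the factor $\mu^2(1+f)$ in Eq. (18) becomes $(\lambda\sigma/\pi^2)^2\,y(k)$, where

$$
y(k)=\big\langle e^{-i\theta_{be}/2}\,U_{bc}U_{ce}\,[1+f_{eb}(k)]\big\rangle
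=\sum_{n\ge0}e^{-nk}\int dq'\rho(q')\,|u_n(q')|^2,
\tag{19}
$$

$$
u_n(q')=\int dq\,\rho(q)\,U(q,q')\,e^{-2\pi i(n+1/2)q}.
$$

The color summed rate is thus positive, although the individual distributions are complex.

The functions $e^{2\pi i(n+1/2)q}$, $n\in\mathbb Z$, form an orthonormal basis on $|q|<1/2$, and $u_{-1-n}=u_n^*$. The sum over $n\ge0$ at $k=0$ is therefore half of Parseval's sum. The Bose pole of Eq. (18) is replaced by a constant, $A(0)=\Gamma$:

$$
\Gamma=\frac{(2-\ln2)\,\sigma^2y_0}{8\pi^7\hat m^2}\,N_c^2\lambda^2T^4,\qquad
y_0=\frac12\int dq\,dq'\,\rho(q)^2\rho(q')\,U(q,q')^2 .
\tag{20}
$$

Since $\rho U$ is piecewise smooth, $u_n=O(1/n)$. Hence $0\le\Gamma-A(k)=\Gamma\cdot O(k\ln(1/k))$ at small $k$.

Each emission enters the collision form with the factor $[\chi_g(k)+\chi_i(p)-\chi_i(p+k)]^2$. The last two terms differ by $O(k)$ and give no soft logarithm. Hard splitting and conversion between gluons and teens give none either. To logarithmic accuracy,

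$$
Q_{\rm in}=\int_0^\Lambda\frac{dk}{k}\,A(k)\,\chi_g(k)^2,\qquad \Lambda\sim T .
\tag{21}
$$

The cutoff $\Lambda$ stands for the omitted terms, as $\kappa$ does in the elastic rate.

The exact collision term is invariant under $\chi_i\to\chi_i+\text{const}\cdot p$. We fix this freedom before making the truncation (21), by requiring $\int dp\,p^2D\chi_g'=0$. This condition is understood from now on.

## VI. Bulk viscosity

### A. Eliminating the teens

We write $\chi=\chi_g$ and define

$$
\|\chi'\|^2=\int dp\,p^2D\chi'^2,\qquad \widetilde Q[\chi]=\max_{\chi_t}Q_{\rm el}.
$$

We require that elastic scattering be dissipative for gluons:

$$
D(p)\ge c_1Ce^{-p},\qquad \widetilde Q[\chi]\ge c\,\|\chi'\|^2 ,
\tag{22}
$$

for some $c_1,c>0$. This is a condition on the holonomy alone, since $C$ is an overall factor. Appendix A proves it in an interval above $T_d$. Equation (11) then also gives $\widetilde Q\le\|\chi'\|^2$.

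By Eq. (11), the teen block of $Q_{\rm el}$ is negative definite. Let $|\cdot|_t$ be the norm defined by minus this block, with inner product $(\cdot,\cdot)_t$. Write the teen source as $(s_t,\chi_t)_t$ and the gluon-teen term of $Q_{\rm el}$ as $2(\mathcal T\chi,\chi_t)_t$. Completing the square in $\chi_t$ gives

$$
\zeta=-|s_t|_t^2+\sup_\chi\frac{\widetilde S[\chi]^2}{\widetilde Q[\chi]+Q_{\rm in}[\chi]},\qquad
\widetilde S[\chi]=S[\chi,0]+(s_t,\mathcal T\chi)_t .
\tag{23}
$$

We need three estimates.

- Integrate the teen source by parts, using $\chi_t(0)=0$. The Schwarz inequality and Eq. (22) then give $|s_t|_t^2=O(N_c^4/C)$.
- Since $\widetilde Q\le\|\chi'\|^2$, we have
$$|\mathcal T\chi|_t^2\le C\Big\langle\Big(\int p^2h\chi'\,dp\Big)^2\Big\rangle\le\|\chi'\|^2\,C\int dp\,\frac{p^2\langle h^2\rangle}{D}.$$
The factor multiplying $\|\chi'\|^2$ is finite by Eqs. (12) and (22), and it does not depend on $\lambda$.
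- Integration by parts gives $S[\chi,0]=R\chi(\Lambda)+\int I\chi'\,dp$. Here $\pi^2I/N_c^2$ equals $-\int_0^pp'^2S_g\,dp'$ for $p<\Lambda$, and $\int_p^\infty p'^2S_g\,dp'$ for $p>\Lambda$. The source (14) is at most logarithmic at small $p$, so $\int dp\,I^2/(p^2D)=O(N_c^4/C)$.

Together these give

$$
\big|\widetilde S[\chi]-R\,\chi(\Lambda)\big|\le\beta\|\chi'\|,\qquad
\beta^2,\ |s_t|_t^2=O\Big(\frac{N_c^2}{\lambda^2L}\Big).
\tag{24}
$$

### B. Bounds

For a constant $D_*>0$, define the effective rate of gluon number change

$$
G(D_*)=\min_{\phi(\Lambda)=1}\int_0^\Lambda dk\,\Big[D_*k^2\phi'^2+\frac{A(k)}{k}\phi^2\Big].
\tag{25}
$$

Let $D_-$ and $D_+$ be the infimum and supremum of $D$ on $(0,\Lambda)$. Set

$$
r=\frac{\int_0^\Lambda p^2D\,dp}{\int_\Lambda^\infty p^2D\,dp},\qquad G_-=G(cD_-),\qquad G_+=G\big((1+r)D_+\big).
$$

For any nonzero emission spectrum $A(k)\ge0$, and any value of the coupling in Eqs. (8) and (21),

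$$
\boxed{\;\Big(\frac{|R|}{\sqrt{G_+}}-\beta\Big)_+^2\;\le\;\zeta+|s_t|_t^2\;\le\;\Big(\frac{|R|}{\sqrt{G_-}}+\frac{\beta}{\sqrt c}\Big)^2\;}
\tag{26}
$$

where $(x)_+=\max(x,0)$.

*Upper bound.* Put $\mathcal Q=\widetilde Q+Q_{\rm in}$. Equations (22) and (25) give $\mathcal Q\ge G_-\chi(\Lambda)^2$ and $\mathcal Q\ge c\|\chi'\|^2$. By Eq. (24),

$$
|\widetilde S|\le\big(|R|/\sqrt{G_-}+\beta/\sqrt c\,\big)\sqrt{\mathcal Q}.
$$

Inserting this in Eq. (23) gives the upper bound.

*Lower bound.* For $p<\Lambda$, let $\phi$ be the minimizer that defines $G_+$. Continue it to $p>\Lambda$ with the constant slope for which $\int_0^\infty p^2D\phi'\,dp=0$. By the Schwarz inequality, the region $p>\Lambda$ contributes at most $r\int_0^\Lambda p^2D\phi'^2dp$ to $\|\phi'\|^2$. Therefore

$$
\mathcal Q[\phi]\le\|\phi'\|^2+Q_{\rm in}[\phi]\le G_+,\qquad
|\widetilde S[\phi]|\ge|R|-\beta\sqrt{G_+}.
$$

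Using $\phi$ in Eq. (23) gives the lower bound.

One consequence does not depend on the detailed form of $A$. In Eq. (25), take $\phi=0$ below $\epsilon$, rising linearly to one at $2\epsilon$. Then

$$
G\le\frac73D_*\epsilon+\int_\epsilon^\Lambda \frac{dk}{k}A(k).
$$

Suppose only that $A/(\lambda^2L)\to0$ uniformly away from $k=0$, so that hard emission carries no Coulomb logarithm. Taking $L\to\infty$ and then $\epsilon\to0$ gives $G_+/(\lambda^2L)\to0$. By Eq. (26), $\zeta/\eta\to\infty$ whenever $R\ne0$.

### C. Results for the bulk viscosity

For constant $A=\Gamma$, the minimizer of Eq. (25) satisfies $D_*(k^2\phi')'=\Gamma\phi/k$. In the variable $1/k$ this is a Bessel equation, and the solution regular at $k=0$ is

$$
\phi\propto zK_1(z),\qquad z=2\sqrt{k_*/k},\qquad k_*=\Gamma/D_* .
\tag{27}
$$

Gluons with $k\ll k_*\sim T/L$ are in chemical equilibrium. Those with $k\gg k_*$ share a common chemical potential. Since $k_*\gg m_D$, the emission rate is needed only where Sec. V applies.

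With $z_\Lambda=2\sqrt{k_*/\Lambda}$,

$$
G=D_*\Lambda^2\phi'(\Lambda)=\frac{2\Gamma K_0(z_\Lambda)}{z_\Lambda K_1(z_\Lambda)}
=\Gamma\Big[\ln\frac{\Lambda}{k_*}-2\gamma_E+o(1)\Big].
\tag{28}
$$

For the actual spectrum, the minimizer lies between zero and one. So $G$ is below Eq. (28) by at most $\int_0^\Lambda(\Gamma-A)\,dk/k=O(\Gamma)$.

Since $D_\pm/\Gamma\propto L$, both $G_+$ and $G_-$ equal $\Gamma[\ln L+O(1)]$. By Eq. (24), the terms in $\beta$ and $s_t$ are of relative order $\sqrt{\ln L/L}$ or smaller. The two bounds therefore meet. For $R\neq0$, restoring $T$,

$$
\boxed{\;\zeta=\frac{T\,(n_g-s\,dn_g/ds)^2}{\Gamma\ln L}
=\frac{32\pi^3}{2-\ln2}\,\frac{\hat m^2\,\Sigma_3^2\,\xi^2}{\sigma^2y_0}\,\frac{N_c^2T^3}{\lambda^2\ln L}\;}
\tag{29}
$$

up to relative corrections of order $1/\ln L$. The quantities $\sigma$, $\xi$ and $y_0$ are given in Eqs. (10), (15) and (20). The coefficient does not depend on $\kappa$, $\Lambda$ or the teen source.

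*A single loop.* Reference [1] also considers the case in which only $\ell_1$ is kept, so that $\rho=1+2\ell_1\cos\theta$. Equation (9) then gives $\sigma=2-M^2/T^2$ and $U=\ell_1\cos\pi(q+q')$. From Eq. (20), $y_0=\ell_1^2(1+4\ell_1^2)/4$. The condition (22) holds with $c=1$, and

$$
\zeta=\frac{128\pi^3}{2-\ln2}\,\frac{\hat m^2\,\ell_1^2}{\sigma^2(1+4\ell_1^2)}
\Big(1-3v_s^2-v_s^2\frac{d\ln\ell_1^2}{d\ln T}\Big)^2\frac{N_c^2T^3}{\lambda^2\ln L}.
\tag{30}
$$

The suppression by $\ell_1^2$ found in Ref. [1] survives. The logarithm and the dependence on the equation of state both change. At small $\ell_1$ the common screening mass is also justified. The gluon loop contributes $O(\ell_1)$ to the Debye mass squared of Ref. [1], while the teen contribution is independent of color.

*Near the transition.* Let $\tau=T/T_d-1$, and take $v_s^2$ from the pressure (2). Appendix C shows that as $\tau\to0$,

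$$
v_s^2\simeq\frac{(45\pi\alpha\tau)^{3/5}}{6\pi\alpha},\qquad
\xi\simeq c_R\,v_s^2,\qquad c_R=5-3\alpha+\frac{Td''(T)}{d'(T)},
\tag{31}
$$

with $\alpha$ and $c_R$ evaluated at $T_d$. For $d\propto T$, $c_R=2$. It is also positive for $d_A$ and $d_B$, which have $0<\alpha<1$ and $d''\ge0$. Thus $R\ne0$ just above $T_d$, where Eq. (22) is proved.

At $T_d$ we have $\Sigma_3=1/4$, $\sigma=7/4$ and $y_0=1/8$. Equation (29) becomes

$$
\zeta\simeq\frac{256\pi^3}{49(2-\ln2)}\,\hat m^2c_R^2\,v_s^4\,\frac{N_c^2T^3}{\lambda^2\ln L}\;\propto\;(T-T_d)^{6/5}.
\tag{32}
$$

Without the last term of Eq. (15), $\xi$ would tend to one at $T_d$. That term cancels it because $n_g$ and $s$ are both proportional to $\ell_1^2$ there, so the expansion leaves $n_g/s$ unchanged. What remains at $T_d$ is at most of order $1/(\lambda^2L)$, by Eq. (26).

The cancellation requires that $v_s^2$ and the loops come from the same potential. If $v_s^2$ is taken from the lattice for three colors, Eqs. (15) and (29) still apply, but $\xi$ need not vanish at $T_d$.

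## VII. Summary

At nontrivial holonomy, the bulk viscosity is set by the rate at which the number of gluons can follow the Polyakov loops. Elastic scattering alone gives no finite answer. Soft emission gives Eq. (29), which exceeds the estimate of Ref. [1] by a factor of order $L/\ln L$. The shear channel has no zero mode and is unaffected.

The form of Eq. (29) is that found by Jeon and Yaffe for scalar theory, where particle number is also the slowest mode [10]. At zero holonomy a gauge theory avoids this bottleneck through Bose enhancement [6,11]. The competition between momentum diffusion and soft emission is familiar from the thermalization of the microwave background [12], and we have borrowed that picture. There the Bose pole is present, and the profile is an exponential in $1/k$ in place of Eq. (27). Photon emission and momentum broadening in the semi-quark gluon plasma were studied in Refs. [13,14].

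Our results have four limitations.

- **Convergence.** The expansion in $1/\ln L$ is slow. At $T_d$, $k_*=14(2-\ln2)T/(5\pi^2\hat m^2L)$, while the parameters favored in Ref. [1] give $L\approx1.2$. At such couplings hard splitting matters, so we quote no value of $\zeta/s$.
- **Screening masses.** Color dependent masses would modify $A(k)$ and could change the factor $\ln L$. They do not affect Sec. IV, or Eq. (26), which holds for any nonnegative spectrum.
- **Positivity.** We have proved Eq. (22) near $T_d$ and for a single loop. At higher temperature it is an assumption.
- **Teen normalization.** We kept $M^2=T_d^2/4$ from Ref. [1]. Teens that generated all of the nonperturbative potential would have $M^2=2\delta T^2$, so that $\sigma=0$. Our analysis does not cover that case.

## Appendix A: Positivity of the elastic kernel

When only $\ell_1$ is nonzero, $h_{bc}=\ell_1e^{-p}\cos[(\theta_b+\theta_c)/2]$, and

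$$
D(p)=\tfrac12C\sigma\,\ell_1^2(1+\ell_1^2)\,e^{-p}.
$$

At $T_d$ this is $(35/128)Ce^{-p}$. The condition $\int p^2D\chi'\,dp=0$ removes the gluon part of $Z_{bc}$. The maximum of Eq. (11) is then at $\chi_t=0$, and $\widetilde Q=\|\chi'\|^2$. Thus Eq. (22) holds with $c=1$.

For a general density, antisymmetry in Eq. (9) gives

$$
D(p)=C\sigma\int dq\,\rho(q)\,j(\theta,p)H(\theta),\qquad
H(\theta)={\rm P}\!\!\int dq'\,\rho(q')\,\frac{J(\theta)-J(\theta')}{2\sin^2[(\theta-\theta')/2]},
$$

where $J$ is the Fourier series in Eq. (5).

We use Calderón's commutator theorem [15] in its periodic form. It states that the operator with kernel $[J(\theta)-J(\theta')]/\sin^2[(\theta-\theta')/2]$ is bounded on $L^2$, with norm at most a constant times $\sup|J'|$. Since $J'=(\rho-1)/2$ is bounded, $H$ is square integrable. By Parseval's identity, $e^pj(\cdot,p)$ is bounded in $L^2$ uniformly in $p\ge0$. Hence $e^pD(p)$ is bounded.

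As $T\to T_d$, $\rho\to1+\cos\theta$ uniformly. The same theorem then shows that $H$ converges in $L^2$. Also, the squared norm of $e^pj-\ell_1\sin\theta$ is at most $\frac12\sum_{n\ge2}\ell_n^2$, which tends to zero. Therefore

$$
e^pD(p)/C\to35/128\quad\text{uniformly in }p\ge0 .
\tag{A1}
$$

This proves the first part of Eq. (22) near $T_d$.

For the second part, set $\chi_t=0$. Because $\int p^2D\chi'\,dp=0$, we may subtract any multiple of $D(p)$ from $h_{bc}(p)$ in $Z_{bc}$. The Schwarz inequality gives

$$
\widetilde Q\ge(1-\varepsilon)\|\chi'\|^2,\qquad
\varepsilon=C\int dp\,\frac{p^2}{D}\big\langle(h_{bc}-t_{bc}D)^2\big\rangle ,
$$

for any $t_{bc}$. Choose $t_{bc}=(128/35C)\,\ell_1\cos[(\theta_b+\theta_c)/2]$.

The $n=1$ part of $h_{bc}-t_{bc}D$ then tends to zero by Eq. (A1). By the estimate in Eq. (12), the remaining terms contribute at most a constant times $\sum_{n\ge2}n\ell_n^2/(2n-1)^3$, which also tends to zero. So $\varepsilon<1$ in an interval above $T_d$.

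## Appendix B: Transverse integrals

This integral is known from zero holonomy. We evaluate it to fix the normalization of Eq. (18).

Let $m^2=m_D^2/2$, $E_1=\mathbf k^2+m^2$ and $E_2=(\mathbf k-\boldsymbol\Delta)^2+m^2$. Then

$$
\big|\boldsymbol\psi(\mathbf k)-\boldsymbol\psi(\mathbf k-\boldsymbol\Delta)\big|^2
=\frac{\Delta^2+2m^2}{E_1E_2}-\frac{m^2}{E_1^2}-\frac{m^2}{E_2^2}.
$$

Set $\Delta^2=m_D^2(\cosh z-1)$. A Feynman parameter gives $\int d^2k/(E_1E_2)=\pi z/(m^2\sinh z)$. The integral of the whole expression over $\mathbf k$ is thus $2\pi(z\coth z-1)$. Finally,

$$
\int\frac{d^2\Delta}{(2\pi)^2}\frac{2\pi m_D^2\,(z\coth z-1)}{\Delta^2(\Delta^2+m_D^2)}
=\frac12\int_0^\infty dz\,\frac{z\cosh z-\sinh z}{\cosh z\,(\cosh z-1)}
$$

$$
=\frac12\Big[\ln\cosh z-z\coth\frac z2\Big]_0^\infty=\frac{2-\ln2}{2}.
$$

## Appendix C: Expansion near $T_d$

Since $dq_0=d/2-w$, the first relation in Eq. (4) reads

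$$
\cot\Big(w-\frac{d-2\pi}{2}\Big)=\frac1w-\frac w3=\cot w+\frac{w^3}{45}+O(w^5).
$$

Hence $d-2\pi=2w^5/45+O(w^7)$, or $w^5\simeq45\pi\alpha\tau$. Also $B=1+w^2/6+O(w^4)$.

Write $\ell_n$ as the integral of $(1+B\cos dq)\cos2\pi nq$ over the whole circle, minus the integral over the gap. The first piece is $(B/2)\delta_{n1}+O(w^5)$. The gap has width $O(w)$, and the integrand there is $O(w^2)$. So

$$
\ell_1=\frac12+\frac{w^2}{12}+O(w^3),\qquad
\ell_n=O(w^3),\quad \frac{d\ell_n}{dw}=O(w^2)\quad(n\ge2),
$$

uniformly in $n$. For $k\ge2$ it follows that $\Sigma_k=\ell_1^2+O(w^6)$. Since $dw/dT=O(w^{-4})$, the remainder has a temperature derivative of order $w$.

From Eq. (6), $d\ln s/dw\simeq2w/3$, while $d\ln T/dw\simeq w^4/(9\pi\alpha)$. Their ratio gives $v_s^2\simeq w^3/(6\pi\alpha)$. This agrees with the exponent $3/5$ for the specific heat found in Ref. [3].

Equation (6) also gives

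$$
\frac{s}{n_g}=4(1-\delta)+2\alpha\delta+O(w^6).
$$

By Eq. (15), $\xi=v_s^2\,d\ln(s/n_g)/d\ln T$. We use $d\delta/d\ln T=-2\alpha\delta$ and $\delta(T_d)=1$ to obtain

$$
\frac{\xi}{v_s^2}\to4-2\alpha+\frac{d\ln\alpha}{d\ln T}=5-3\alpha+\frac{Td''}{d'},
$$

which is Eq. (31).
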